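\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}

\title[Exclusion processes with nonreversible boundaries]{A short proof of
hydrostatics for exclusion processes with nonreversible boundary dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the laws of large numbers of Erignoux, Landim and
Xu for the stationary density of symmetric exclusion processes with a
nonreversible boundary. The argument rests on one second moment identity
for a corrected Fourier mode.
\end{abstract}

\maketitle

\section{Introduction}

An exclusion process coupled to two reservoirs is a basic model of a
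nonequilibrium steady state, see \cite{d07}. When the boundary mechanism
violates detailed balance, the usual entropy estimates fail, and even the
law of large numbers for the density calls for a different approach.
Prompted by a question of Spohn, Erignoux, Landim and Xu \cite{elx} proved
this law for three families of boundary dynamics: those which preserve
polynomials of degree one and two, those whose rates depend weakly on the
configuration, and those which run faster than the bulk.

Their proof shows that the two-point correlations vanish. For the first
family this takes hitting estimates for a planar random walk with killing
and sign changes. For the second it takes, in addition, a branching dual
process. The same strategy was later applied to the time evolution by
Erignoux \cite{e18}, and to slow boundaries by Erignoux, Gon\c{c}alves and
Nahum \cite{egn}. For other boundary mechanisms, correlation estimates have
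been avoided by deducing hydrostatics from a hydrodynamic limit
\cite{flm,t19}, and by a direct variance estimate \cite{dc26}.

In this article we prove the three theorems of \cite{elx} without duality,
correlation functions, entropy or a hydrodynamic limit. A sine mode $X$ of
the density is an eigenfunction of the generator $L_N$, up to a multiple of
$\eta_0-\alpha$, where $\eta_0$ is the occupation variable at the boundary
and $\alpha$ is the limiting density there. We remove this term by
subtracting from $X$ a small multiple of a \emph{corrector}, that is, an
approximate solution of $L_Nh=\eta_0-\alpha$. If $Y$ is the corrected mode,
the stationarity relation $E[L_NY^2]=0$ shows at once that $Y$ is small.
Only the corrector depends on the model. For the first and third families
it comes from a finite linear system, and for the second it is controlled
by a coupling. The statements improve slightly along the way. In
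particular, the first theorem now covers a case conjectured in
\cite[Remark 2.2]{elx}.

The tools are classical. Correcting an observable by the solution of a
Poisson equation is the perturbed test function method \cite{psv}. In
particle systems it underlies the nongradient method \cite[Chapter 7]{kl}
and the corrected empirical measure \cite{gj}. Section \ref{sec:weak} uses
the basic coupling, under a condition modelled on the Dobrushin-type
criterion $M<\varepsilon$ of \cite[Chapter I]{lig}, and it compares
stationary states as in the generator approach to Stein's method, see
\cite{rr}. Our contribution is to apply these tools at the boundary. No
result from the works just cited is used in the proofs.

\section{Notation and Results}

We mostly keep the notation of \cite{elx}. Let
$\Omega_N=\{0,1\}^{\{1,\dots,N-1\}}$. For a configuration $\eta$, write
$\sigma^k\eta$ for the result of flipping $\eta_k$, and
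$\sigma^{k,k+1}\eta$ for the result of swapping $\eta_k$ and $\eta_{k+1}$.
Fix $\beta\in(0,1)$ and set
\begin{gather*}
(L_{k,k+1}f)(\eta)=f(\sigma^{k,k+1}\eta)-f(\eta)\;,\qquad
L_{b,N}=\sum_{k=1}^{N-2}L_{k,k+1}\;,\\
(L_{r,N}f)(\eta)=\big[\beta(1-\eta_{N-1})+(1-\beta)\eta_{N-1}\big]\,
\big[f(\sigma^{N-1}\eta)-f(\eta)\big]\;.
\end{gather*}
These generators describe the bulk and the right reservoir. The three
models below differ only at the left end. Each is irreducible, because
particles and holes can be created at $N-1$ and then carried anywhere by
swaps. We write $\mu_N$ for the stationary state and
$\rho_N(k)=E_{\mu_N}[\eta_k]$.

Given $\alpha\in[0,1]$, let $\bar u(x)=\alpha+(\beta-\alpha)x$, the harmonic
function on $[0,1]$ with boundary values $\alpha$ and $\beta$. We say that
\emph{the law of large numbers holds with left density $\alpha$} if, for
every continuous $G:[0,1]\to\R$,
\begin{equation}\label{lln}
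\lim_{N\to\infty}E_{\mu_N}\Big[\,\Big|\frac1N\sum_{k=1}^{N-1}G(k/N)\,
[\eta_k-\bar u(k/N)]\Big|\,\Big]=0\;.
\end{equation}
Throughout, $\|\cdot\|$ is the supremum norm, and $C_0$ is a finite constant
which does not depend on $N$ and may change between occurrences.

\subsection{Degree preserving boundary dynamics}\label{ss1}

Fix $p\ge0$. Let $\Lambda_p^*=\{-p,\dots,0\}$,
$\Omega_p^*=\{0,1\}^{\Lambda_p^*}$ and
$\Omega_{N,p}=\{0,1\}^{\{-p,\dots,N-1\}}$. For $j,k\in\Lambda_p^*$, fix
$\alpha_j\in[0,1]$ and rates $r_j,c_{j,k},a_{j,k}\ge0$, with
$c_{j,j}=a_{j,j}=0$. Site $j$ is resampled with density $\alpha_j$ at rate
$r_j$, takes the value $\eta_k$ at rate $c_{j,k}$, and takes the value
$1-\eta_k$ at rate $a_{j,k}$. Adding swaps, we obtain on $\Omega_p^*$ the
generator
\[
(L_lf)(\eta)=\sum_{j=-p}^{-1}(L_{j,j+1}f)(\eta)
+\sum_{j\in\Lambda_p^*}c_j(\eta)\,[f(\sigma^j\eta)-f(\eta)]\;,
\]
where
\[
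c_j(\eta)=r_j\big[\alpha_j(1-\eta_j)+(1-\alpha_j)\eta_j\big]
+\sum_{k\in\Lambda_p^*}\big[c_{j,k}\one\{\eta_j\ne\eta_k\}
+a_{j,k}\one\{\eta_j=\eta_k\}\big]\;.
\]
Let $\mu$ be a stationary state of $L_l$, and put $\rho(0)=E_\mu[\eta_0]$.
The full process lives on $\Omega_{N,p}$ and has generator
$L_N=L_l+L_{0,1}+L_{b,N}+L_{r,N}$.

\begin{theorem}\label{th1}
If $\sum_jr_j+\sum_{j,k}a_{j,k}>0$, the law of large numbers \eqref{lln}
holds with left density $\rho(0)$.
\end{theorem}

\begin{remark}
For $\sum_jr_j>0$ this is \cite[Theorem 2.1]{elx}, and the remaining case is
the conjecture mentioned in the introduction. A time dependent version is
stated under the present hypothesis in \cite{e18}, with the proof written
out for $a_{j,k}\equiv0$. The measure $\mu$ is known to be unique
\cite[Lemma 3.3]{elx}, but we do not need this fact.
\end{remark}

Theorem \ref{th1} is proved in Sections \ref{sec:modes} and
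\ref{sec:linear}. The first of them reduces \eqref{lln} to the existence of
a corrector, and serves for all three models.

\subsection{Weakly dependent flip rates}

Fix $q\ge1$ and a rate $c(\eta)=c(\eta_1,\dots,\eta_q)\ge0$. On $\Omega_N$,
consider
\[
L_N=L_l+L_{b,N}+L_{r,N}\;,\qquad
(L_lf)(\eta)=c(\eta)\,[f(\sigma^1\eta)-f(\eta)]\;.
\]
Let $A=\min_\xi c(0,\xi)$ and $B=\min_\xi c(1,\xi)$, where $\xi$ runs over
$\{0,1\}^{q-1}$. Measure the influence of site $k$ on the rate by
$\gamma_k=\max_\eta|c(\sigma^k\eta)-c(\eta)|$.

\begin{theorem}\label{th2}
Assume that
\begin{equation}\label{weak}
\kappa:=A+B-\sum_{k=2}^q\gamma_k>0\;.
\end{equation}
Then $\rho_N(1)$ converges to a limit $\alpha$, and \eqref{lln} holds with
left density $\alpha$. The stationary density at site $1$ has the same limit
if $L_{r,N}$ is replaced by any generator which modifies only a fixed number
of sites at the right end.
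\end{theorem}

\begin{remark}
In \cite[Theorem 2.4]{elx} the hypothesis is $(q-1)S<A+B$, where
$S=\sum_\xi\{[c(0,\xi)-A]+[c(1,\xi)-B]\}$. It implies \eqref{weak}, because
$\gamma_k\le S$ for $k\ge2$.
\end{remark}

The proof is given in Section \ref{sec:weak}. The corrector is an exact
solution of a Poisson equation, and a coupling bounds its increments.

\subsection{Accelerated boundary dynamics}

Let now $L_l$ generate an arbitrary irreducible chain on $\Omega_p^*$, with
stationary state $\mu$, and put $\rho(0)=E_\mu[\eta_0]$. Given positive
numbers $\ell_N\to\infty$, consider on $\Omega_{N,p}$ the generator
$L_N=\ell_NL_l+L_{0,1}+L_{b,N}+L_{r,N}$.

\begin{theorem}\label{th3}
We have $|\rho_N(0)-\rho(0)|\le C_0/\ell_N$, and \eqref{lln} holds with left
density $\rho(0)$.
\end{theorem}

This is \cite[Theorem 2.9]{elx}, with $\ell_N$ in place of $\sqrt{\ell_N}$.
It is proved in Section \ref{sec:fast}.

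\section{Proof of Theorem \ref{th1}: Fourier modes}\label{sec:modes}

In this section $L_N$ is any generator on $\Omega_{N,p}$ of the form
\begin{equation}\label{general}
L_N=\mathcal L_N+L_{0,1}+L_{b,N}+L_{r,N}\;,
\end{equation}
where the jumps of the generator $\mathcal L_N$ do not change
$\eta_1,\dots,\eta_{N-1}$, and $\mu_N$ is stationary for $L_N$. Denoting the
jump rates of $L_N$ by $R_N(\eta,\xi)$, let
\[
(\Gamma_Nf)(\eta)=(L_Nf^2-2fL_Nf)(\eta)
=\sum_\xi R_N(\eta,\xi)\,[f(\xi)-f(\eta)]^2\;.
\]

Write $(\Delta z)_k=z_{k-1}-2z_k+z_{k+1}$. With the convention
$\eta_N=\beta$,
\begin{equation}\label{bulk}
L_N\eta_k=(\Delta\eta)_k\;,\qquad 1\le k\le N-1\;.
\end{equation}
We also use summation by parts: for sequences $s,z$ indexed by
$\{0,\dots,N\}$, with $s_N=0$,
\begin{equation}\label{sbp}
\sum_{k=1}^{N-1}s_k(\Delta z)_k=\sum_{k=1}^{N-1}(\Delta s)_kz_k
+s_1z_0-s_0z_1+s_{N-1}z_N\;.
\end{equation}

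\begin{proposition}\label{prop}
Let $\alpha\in[0,1]$. Suppose that there are functions
$h_N:\Omega_{N,p}\to\R$ such that
\begin{equation}\label{corr}
\|h_N\|+\|\Gamma_Nh_N\|\le C_0N\;,\qquad
\varepsilon_N:=\|L_Nh_N-(\eta_0-\alpha)\|\to0\;.
\end{equation}
Then $|\rho_N(0)-\alpha|\le\varepsilon_N$, and \eqref{lln} holds with left
density $\alpha$.
\end{proposition}

\begin{proof}
The first claim follows from $E_{\mu_N}[L_Nh_N]=0$. For the second, fix an
integer $m\ge1$, on which the constants may depend, and take $N>m$. Set
\[
s_k=\sin(\pi mk/N)\;,\qquad z_k=\eta_k-\bar u(k/N)\;,\qquad
X=\frac1N\sum_{k=1}^{N-1}s_kz_k\;.
\]
Then $s_0=s_N=z_N=0$, and $\Delta s=-\lambda s$ with
$\lambda=4\sin^2(\pi m/2N)$. As $\bar u$ is affine, \eqref{bulk} and
\eqref{sbp} give
\begin{equation}\label{eigen}
L_NX=-\lambda X+\theta\,(\eta_0-\alpha)\;,\qquad\theta=s_1/N\;.
\end{equation}
Note that $4/N^2\le\lambda\le C_0/N^2$ and $|\theta|\le C_0/N^2$. The jumps
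of $\mathcal L_N$ do not affect $X$. The other jumps have total rate at most
$N$. Each of them changes $X$ by at most
$N^{-1}\max_k|s_{k+1}-s_k|\le\pi m/N^2$; for the swap at $(0,1)$ and the flip
at $N-1$, this uses $s_0=s_N=0$. Hence $\Gamma_NX\le C_0/N^3$.

Let $Y=X-\theta h_N$. By \eqref{eigen}, $L_NY=-\lambda Y+W$, where
\[
W=\theta\,(\eta_0-\alpha-L_Nh_N)-\lambda\theta h_N\;.
\]
By \eqref{corr},
\[
\|W\|\le\frac{C_0}{N^2}\Big(\varepsilon_N+\frac1N\Big)\;,\qquad
\Gamma_NY\le2\,\Gamma_NX+2\theta^2\,\Gamma_Nh_N\le\frac{C_0}{N^3}\;.
\]
Since $2YW\le\lambda Y^2+W^2/\lambda$,
\[
L_NY^2=-2\lambda Y^2+2YW+\Gamma_NY
\le-\lambda Y^2+W^2/\lambda+\Gamma_NY\;.
\]
The left-hand side has mean zero under $\mu_N$. Therefore
\[
E_{\mu_N}[Y^2]\le\frac{\|W\|^2}{\lambda^2}+\frac{\|\Gamma_NY\|}{\lambda}
\le C_0\Big(\varepsilon_N^2+\frac1N\Big)\;.
\]
As $\|X-Y\|\le C_0/N$, the same bound holds for $E_{\mu_N}[X^2]$.

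This proves \eqref{lln} for $G(x)=\sin(\pi mx)$, and hence for every finite
linear combination $H$ of such functions. For a general continuous $G$,
since $|z_k|\le1$, the upper limit of the expectation in \eqref{lln} is at
most $\int_0^1|G-H|\,dx$. The functions $H$ are dense in $L^1[0,1]$, which
ends the proof.
\end{proof}

\section{Proof of Theorem \ref{th1}: the corrector}\label{sec:linear}

We return to the model of Subsection \ref{ss1}. We first solve the Poisson
equation in the box $\Lambda_p^*$, and then extend the solution to the bulk
with affine weights.

\begin{lemma}\label{lem:box}
Under the hypothesis of Theorem \ref{th1}, there is a linear function
$h(\eta)=\sum_{j\in\Lambda_p^*}w_j\eta_j$ such that $L_lh=\eta_0-\rho(0)$.
\end{lemma}

\begin{proof}
Let $t_{j,k}=c_{j,k}+\one\{|j-k|=1\}$ for $j,k\in\Lambda_p^*$. The definition
of $L_l$ gives $L_l\eta_j=(M\eta)_j+r_j\alpha_j+\sum_ka_{j,k}$, where $M$ is
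the matrix acting on $\R^{\Lambda_p^*}$ by
\[
(Mv)_j=-r_jv_j-\sum_kt_{j,k}(v_j-v_k)-\sum_ka_{j,k}(v_j+v_k)\;.
\]
We claim that $M$ is invertible. Otherwise $Mv=0$ for some $v$ with
$\max_jv_j=\max_j|v_j|=1$. At a site $j$ where $v_j=1$, every term of
$(Mv)_j$ is nonpositive, so every term is zero. In particular $v=1$ at the
neighbors of $j$, and therefore $v\equiv1$. But then
$r_j+2\sum_ka_{j,k}=0$ for all $j$, contrary to the hypothesis.

We may thus choose $w$ such that $\sum_jw_j(Mv)_j=v_0$ for all $v$. Then
$L_lh-\eta_0$ is constant, and integrating against $\mu$ shows that the
constant is $-\rho(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
With $h$ and $w$ as in the lemma, set
\[
h_N(\eta)=h(\eta)+w_0\sum_{k=1}^{N-1}\Big(1-\frac kN\Big)\eta_k\;.
\]
We have $L_Nh=\eta_0-\rho(0)+w_0(\eta_1-\eta_0)$. By \eqref{bulk} and
\eqref{sbp} with $s_k=1-k/N$,
\[
L_N\sum_{k=1}^{N-1}\Big(1-\frac kN\Big)\eta_k
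=\eta_0-\eta_1+\frac{\beta-\eta_0}N\;.
\]
The terms in $\eta_1-\eta_0$ cancel, and
\[
L_Nh_N=\eta_0-\rho(0)+\frac{w_0\,(\beta-\eta_0)}N\;.
\]
The function $h_N$ is linear with bounded coefficients. Each jump modifies
at most two sites, and the total jump rate is at most $C_0N$. Hence
\eqref{corr} holds with $\alpha=\rho(0)$, and Proposition \ref{prop}
applies.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec:weak}

Take $N\ge q+2$ and define
\[
h_N(\eta)=-\int_0^\infty\big\{E_\eta[\eta_1(t)]-\rho_N(1)\big\}\,dt\;,
\]
where $E_\eta$ refers to the process started from $\eta$. The chain is finite
and irreducible, so the integral converges, $E_{\mu_N}[h_N]=0$, and
\begin{equation}\label{poisson}
L_Nh_N=\eta_1-\rho_N(1)\;.
\end{equation}

\begin{lemma}\label{lem:lip}
Under \eqref{weak}, for all $\eta\in\Omega_N$ and $1\le x\le N-1$,
\[
|h_N(\sigma^x\eta)-h_N(\eta)|\le C_0\,\frac{N-x}N\;.
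\]
\end{lemma}

\begin{proof}
Couple two copies $\eta(t)$, $\xi(t)$ of the process, started from $\eta$ and
$\sigma^x\eta$, as follows. The copies make the same swaps, and at rate $1$
site $N-1$ receives the same Bernoulli$(\beta)$ value in both. If they
disagree at site $1$, they flip there independently. If they agree, they
flip together at rate $\min\{c(\eta),c(\xi)\}$, and the copy with the larger
rate flips alone at rate $|c(\eta)-c(\xi)|$.

Let $\widehat L$ be the generator of the pair, $d_k=|\eta_k-\xi_k|$ and
$d_N=0$. Flips remove a discrepancy at site $1$ at rate
$c(\eta)+c(\xi)\ge A+B$, and create one at rate
$|c(\eta)-c(\xi)|\le\sum_{k=2}^q\gamma_kd_k$. Thus
\begin{equation}\label{disc}
\begin{gathered}
\widehat Ld_k=(\Delta d)_k\;,\qquad2\le k\le N-1\;,\\
\widehat Ld_1\le d_2-d_1-(A+B)\,d_1+\sum_{k=2}^q\gamma_kd_k\;.
\end{gathered}
\end{equation}
The pair never leaves the diagonal. It can reach the diagonal from any
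state, by moving the discrepancies one at a time to $N-1$. The state space
being finite, $E[d_k(t)]$ decays exponentially for fixed $N$. So
$g_k=\int_0^\infty E[d_k(t)]\,dt$ is finite, and
$|h_N(\sigma^x\eta)-h_N(\eta)|\le g_1$.

Let $s=g_2-g_1+\one\{x=1\}$. Take expectations in \eqref{disc} and integrate
over time. Since $\int_0^\infty E[\widehat Ld_k]\,dt=-\one\{k=x\}$, we get
\begin{equation}\label{green}
(\Delta g)_k=-\one\{k=x\}\quad(2\le k\le N-1)\;,\qquad
(A+B)\,g_1\le s+\sum_{k=2}^q\gamma_kg_k\;.
\end{equation}
The first relation means that $g_k=g_1+(k-1)s-(k-x)^+$ for $1\le k\le N$. As
$g_N=0\le g_1$, we find $s\le(N-x)/(N-1)$. Inserting $g_k\le g_1+(k-1)s$ in
the second relation of \eqref{green} yields
\[
\kappa\,g_1\le\Big(1+\sum_{k=2}^q(k-1)\gamma_k\Big)\,s
\le C_0\,\frac{N-x}N\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $N>n\ge q+2$. Consider on $\Omega_N$ a generator $L'=L_l+L_{b,N}+L''$,
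where the jumps of $L''$ do not change $\eta_1,\dots,\eta_{n-1}$, and let
$\nu$ be any stationary state of $L'$. Regard $h_n$ as a function on
$\Omega_N$. Then $L'h_n-L_nh_n=L_{n-1,n}h_n-L_{r,n}h_n$. Both terms on the
right involve only a change of the variable $\eta_{n-1}$ in $h_n$, so they
are bounded by $C_0/n$, by Lemma \ref{lem:lip}. Since $E_\nu[L'h_n]=0$,
\eqref{poisson} gives
\[
\big|E_\nu[\eta_1]-\rho_n(1)\big|\le C_0/n\;.
\]
Taking $L''=L_{r,N}$, we see that $\rho_n(1)$ is a Cauchy sequence. Call its
limit $\alpha$. For a general $L''$, letting $N\to\infty$ and then
$n\to\infty$ proves the last assertion of the theorem.

By Lemma \ref{lem:lip}, one jump changes $h_N$ by at most $C_0$, so
$\|\Gamma_Nh_N\|\le C_0N$. The oscillation of $h_N$ is at most $C_0N$ and its
mean is zero, so $\|h_N\|\le C_0N$. By \eqref{poisson},
$\|L_Nh_N-(\eta_1-\alpha)\|=|\rho_N(1)-\alpha|\to0$.

Now relabel site $k$ as $k-1$. The generator takes the form \eqref{general},
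with $p=0$ and $N-1$ in place of $N$, and we have just verified
\eqref{corr}. In the original labels, Proposition \ref{prop} says that
\[
\frac1{N-1}\sum_{k=2}^{N-1}G\Big(\frac{k-1}{N-1}\Big)
\Big[\eta_k-\bar u\Big(\frac{k-1}{N-1}\Big)\Big]
\]
tends to $0$ in $L^1(\mu_N)$. By uniform continuity of $G$ and $\bar u$, this
average differs from the one in \eqref{lln} by $o(1)$, uniformly in $\eta$.
\end{proof}

\section{Accelerated boundary dynamics}\label{sec:fast}

\begin{proof}[Proof of Theorem \ref{th3}]
Since $L_l$ is irreducible and $\eta_0-\rho(0)$ has mean zero under $\mu$,
there is a function $h:\Omega_p^*\to\R$ with $L_lh=\eta_0-\rho(0)$. Take
$h_N=h/\ell_N$. Then
\[
L_Nh_N=\eta_0-\rho(0)+\ell_N^{-1}L_{0,1}h\;.
\]
Moreover, $\|h_N\|\le C_0/\ell_N$ and
$\|\Gamma_Nh_N\|\le C_0(\ell_N+1)/\ell_N^2$. Hence \eqref{corr} holds with
$\alpha=\rho(0)$ and $\varepsilon_N\le2\|h\|/\ell_N$, and both assertions
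follow from Proposition \ref{prop}.
\end{proof}

\end{document}
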